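\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\sm}{\setminus}
\newcommand{\BOREL}{\mathsf{BOREL}}
\newcommand{\BAIRE}{\mathsf{BAIRE}}
\newcommand{\MEAS}{\mathsf{MEASURE}}
\newcommand{\FIID}{\mathsf{FIID}}

\begin{document}

\title[Category without Measure]{Category without Measure in the Combinatorics of Amenable Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare Baire measurable and measurable solutions of local labeling problems. For every $n\geq 2$ we give a local problem on $\Z^n$ which has a Baire measurable solution on every free Borel action, but which cannot be solved by a factor of i.i.d. Together with a theorem of Berlow, Bernshteyn, Lyons and Weilacher, this shows that measure and category are incomparable on grids. The construction works for every one-ended finitely presented amenable group that maps onto $\Z$. As a consequence, for a finitely presented group which is elementary amenable or linear, Baire measurable solvability implies measurable solvability exactly when the group is virtually cyclic.
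\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

A combinatorial problem on a Borel graph that has no Borel solution can often be solved after discarding a null set or a meager set. This paper is about the relative strength of these two relaxations. General background on descriptive combinatorics can be found in \cite{KM} and \cite{Pikhurko}.

The problems we consider are the locally checkable labeling problems of Naor and Stockmeyer \cite{NS}, whose role in descriptive combinatorics was brought out by Bernshteyn \cite{Bernshteyn}. A {\em local problem} on a countable group $\Gamma$ is a triple $\Pi=(\Lambda,W,\sA)$, where $\Lambda$ is a finite set of labels, $W\subseteq\Gamma$ is a finite window, and $\sA\subseteq\Lambda^W$. A {\em solution} of $\Pi$ on a free action $\Gamma\actson X$ is a map $f\colon X\to\Lambda$ such that
$$ \big(f(\gamma\cdot x)\big)_{\gamma\in W}\in\sA $$
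for all $x\in X$. Proper colorings and perfect matchings of Schreier graphs are examples.

We say that $\Pi$ belongs to $\BOREL(\Gamma)$, respectively $\BAIRE(\Gamma)$, if every free Borel action of $\Gamma$ on a Polish space has a Borel, respectively Baire measurable, solution. It belongs to $\MEAS(\Gamma)$ if every such action has a $\mu$-measurable solution for every Borel probability measure $\mu$. It belongs to $\FIID(\Gamma)$ if it can be solved by a {\em factor of i.i.d.}, that is, measurably on the free part of the Bernoulli shift $[0,1]^\Gamma$ with the product measure. Thus
$$ \BOREL(\Gamma)\subseteq\MEAS(\Gamma)\subseteq\FIID(\Gamma)\quad\mbox{and}\quad \BOREL(\Gamma)\subseteq\BAIRE(\Gamma). $$

Greb\'ik and Rozho\v{n} \cite{GRpaths} showed that these classes coincide for $\Gamma=\Z$. On regular trees, category is strictly more permissive than measure \cite{BCGGRV}. For nonamenable groups there is a simple source of Baire measurable solutions with no measurable counterpart: paradoxical decompositions can be made Baire measurable, by a theorem of Marks and Unger \cite{MUbaire}. Amenable groups have no paradoxical decompositions, and there the comparison is more delicate.

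The systematic study of the classes for $\Z^n$, $n\geq 2$, was begun in \cite{GRgrids}. Berlow, Bernshteyn, Lyons and Weilacher \cite{BBLW} then proved that $\MEAS(\Z^n)\not\subseteq\BAIRE(\Z^n)$. This left open whether $\BAIRE(\Z^n)\subseteq\MEAS(\Z^n)$, and as far as we know there has been no example of an amenable group for which this inclusion fails. Our first theorem answers the question.

\begin{thm}\label{thm:main1}
For every $n\geq 2$ there is a local problem on $\Z^n$ which belongs to $\BAIRE(\Z^n)$ but not to $\FIID(\Z^n)$. In particular, $\BAIRE(\Z^n)\not\subseteq\MEAS(\Z^n)$.
\end{thm}

So neither of $\BAIRE(\Z^n)$ and $\MEAS(\Z^n)$ contains the other. The problem is explicit. It consists of two linear equations and three inequalities over the Gaussian integers (Definition~\ref{def:problem}). Its analysis uses little of the geometry of the grid, and gives the following more general statement.

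\begin{thm}\label{thm:main2}
Suppose a countable group $\Gamma$ has a finitely presented subgroup which maps onto $\Z$ and is not virtually cyclic. Then $\BAIRE(\Gamma)\not\subseteq\FIID(\Gamma)$.
\end{thm}

This applies to all groups containing $\Z^2$, and also, for instance, to the Baumslag--Solitar groups $BS(1,m)$. For large classes of finitely presented groups it leads to a complete answer.

\begin{thm}\label{thm:main3}
Suppose $\Gamma$ is finitely presented and is elementary amenable or linear. Then the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $\Gamma$ is virtually cyclic;
\item[\rm (ii)] $\BAIRE(\Gamma)=\BOREL(\Gamma)$;
\item[\rm (iii)] $\BAIRE(\Gamma)\subseteq\MEAS(\Gamma)$;
\item[\rm (iv)] $\BAIRE(\Gamma)\subseteq\FIID(\Gamma)$.
\end{enumerate}
\end{thm}

Our method has features in common with the construction of Borel perfect matchings on $\Z^2$ by Gao, Jackson, Krohne and Seward \cite{GJKS}. They use marker regions on a sequence of separated scales, arranged so that boundaries do not pile up. The solution inside a region is never revised. Its discrepancy with the surroundings is instead carried off by a current running in a buffer around the region.

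We also use markers, and currents running in buffers. The buffers in \cite{GJKS} have a fixed thickness. On a comeager set a buffer may be enormously larger than the region it surrounds, so the correction can be spread over many disjoint shells. The error made on each scale is then as small as we please, and the errors can be summed over all scales. Our local problem asks for a gradient and a divergence-free current which are uniformly close and which oscillate in sign. Thick buffers allow the phase of the oscillation to be changed. For a factor of i.i.d., the orthogonality of gradients and divergence-free fields in $L^2$ rules out the oscillation. The analytic background is the classical fact that the projection onto gradient fields is bounded on $L^2$ but not on $L^\infty$.

In Section~\ref{sec:markers} we construct marker sets and a toast structure on a comeager set. In Section~\ref{sec:fields} we construct the buffers and prove a rounding lemma. In Section~\ref{sec:problem} we define the local problem and show that no factor of i.i.d. solves it. In Section~\ref{sec:baire} we construct its Baire measurable solutions. The three theorems above are deduced in Section~\ref{sec:groups}.

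\section{Generic Markers and Toast}\label{sec:markers}

In this section $\Gamma$ is a group with a finite generating set $S$, and $\Gamma\actson X$ is a free Borel action on a Polish space. Let $|\gamma|$ be the word length with respect to $S\cup S^{-1}$. Put $d(x,\gamma\cdot x)=|\gamma|$, with $d=\infty$ between different orbits. We write $B(x,r)$ for the closed ball and $N_r(E)$ for the closed $r$-neighborhood of a set $E$. A set is {\em $r$-separated} if its distinct points have distance greater than $r$. The same notation is used for the action of $\Gamma$ on itself by left multiplication.

Fix an integer $L\geq 1$ and integer marker distances satisfying
\begin{equation}\label{eq:scales}
R_0=L,\qquad r_n=100R_{n-1},\qquad R_n\geq r_n\qquad (n\geq 1).
\end{equation}
Later $r_n$ and $R_n$ will be the inner and outer radii of the buffers on level $n$. There is no upper bound on $R_n/r_n$.

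\subsection{Marker sets}
We choose the marker sets by a standard Baire category argument (cf.\ Conley and Miller \cite{CM}).

\begin{lem}\label{lem:markers}
There are Borel $10R_n$-separated sets $Y_n\subseteq X$, $n\geq 1$, such that the set $Y_\infty$ of points lying in infinitely many $Y_n$ is comeager.
\end{lem}

\begin{proof}
A Borel graph of bounded degree has a Borel proper coloring with finitely many colors \cite{KST}. So for each $n$ we may partition $X$ into Borel $10R_n$-separated sets $Y_{n,i}$, where $i$ ranges over a finite set $I_n$. For each $x$, the sequences $(i_n)\in\prod_n I_n$ such that $x\in Y_{n,i_n}$ for infinitely many $n$ form a dense $G_\delta$ set. By the Kuratowski--Ulam theorem, some sequence $(i_n)$ has this property for comeagerly many $x$. Let $Y_n=Y_{n,i_n}$.
\end{proof}

Let $X'=\Gamma\cdot Y_\infty$. This is an invariant comeager Borel set. Put $Y_0=X$.

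\begin{defn}
A {\em marker} of {\em level} $n\geq 0$ is a pair $p=(n,y)$ with $y\in Y_n\cap X'$. The {\em parent} of $p$ is the marker $(m,y')$ with $m>n$, $d(y,y')\leq R_m$, and $m$ as small as possible. We call $p$ {\em central} if moreover $d(y,y')\leq r_m$. The {\em lineage} of $p$ is the sequence consisting of $p$, its parent, the parent of its parent, and so on.
\end{defn}

The parent exists because the orbit of $y$ meets $Y_\infty$, and it is unique because $Y_m$ is $10R_m$-separated.

\begin{lem}\label{lem:lineage}
\begin{enumerate}
\item[\rm (i)] If $(m,y')$ is in the lineage of $(n,y)$, then $d(y,y')\leq 2R_m$.
\item[\rm (ii)] Every lineage contains a central marker.
\item[\rm (iii)] The lineages of two markers in the same orbit have a common tail.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds since $R_1+\cdots+R_m\leq 2R_m$.

Let $(n,y)$ be a marker and fix $y^*\in Y_\infty$ in its orbit. Consider any $m>n$ with $y^*\in Y_m$ and $d(y,y^*)\leq R_{m-1}$. Let $(k,y')$ be the last marker of level less than $m$ in the lineage of $(n,y)$. By (i), $d(y',y^*)\leq 3R_{m-1}\leq r_m$. The parent of $(k,y')$ has level at least $m$, so it is $(m,y^*)$, and $(k,y')$ is central. This proves (ii). It also shows that every lineage in the orbit contains $(m,y^*)$ for all sufficiently large $m$ with $y^*\in Y_m$, which proves (iii).
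\end{proof}

\subsection{A toast structure}
We also need a toast structure, in the sense of \cite{GJKS}. For $\Z^n$ that paper constructs one on the whole space. On $X'$ the usual absorption argument works for any $\Gamma$.

\begin{lem}\label{lem:toast}
There is a Borel family $\sT$ of finite sets, each contained in an orbit in $X'$, such that:
\begin{enumerate}
\item[\rm (i)] every finite subset of an orbit in $X'$ is contained in a member of $\sT$;
\item[\rm (ii)] for distinct $D,D'\in\sT$, either $N_L(D')\subseteq D$, or $N_L(D)\subseteq D'$, or $N_L(D)\cap N_L(D')=\varnothing$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction on $n\geq 1$ we assign to each marker $(n,y)$ a {\em piece} $D$ of level $n$, with $B(y,r_n)\subseteq D\subseteq B(y,2r_n)$. Start with $E_n=B(y,r_n)$. For $k=n-1,\dots,1$, obtain $E_k$ from $E_{k+1}$ by adding $N_L(D')$ for every piece $D'$ of level $k$ with $d(D',E_{k+1})\leq r_k$. Let $D=E_1$.

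We have $E_k\subseteq N_{6r_k}(E_{k+1})$. By \eqref{eq:scales} it follows that $D\subseteq N_{r_k/10}(E_k)$ for all $k\leq n$. Taking $k=n$ gives $D\subseteq B(y,2r_n)$.

Let $D'$ be a piece of level $k<n$ which was not added. It has distance greater than $r_k$ from $E_{k+1}$. As $Y_k$ is $10R_k$-separated, it also has distance greater than $r_k$ from the sets added at step $k$. Hence $d(D',D)\geq\frac{9}{10}r_k>2L$. Distinct pieces of the same level are also more than $2L$ apart. So the family $\sT$ of all pieces satisfies (ii). It satisfies (i) because every orbit in $X'$ meets $Y_\infty$.
\end{proof}

The {\em children} of $D\in\sT$ are the maximal members of $\sT$ properly contained in $D$.

\section{Gradients and Currents}\label{sec:fields}

In Sections~\ref{sec:fields}--\ref{sec:baire} we assume that $\Gamma$ is finitely presented and one-ended, and that $h\colon\Gamma\to\Z$ is a surjective homomorphism. Choose $t\in\Gamma$ with $h(t)=1$. Multiplying generators by powers of $t$, we obtain a finite generating set $S$ which contains $t$ and satisfies $h(s)=0$ for all $s\in S\sm\{t\}$. Fix a finite presentation on $S$, and let $L\geq 2$ bound the lengths of its relations. The main example is $\Gamma=\Z^2$, with $S=\{e_1,e_2\}$ and $t=e_1$.

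\subsection{Fields on the Cayley graph}
The Cayley graph has a directed edge from $\gamma$ to $s\gamma$ for each $\gamma\in\Gamma$ and $s\in S$. Paths may traverse edges in either direction. Since $\Gamma$ is one-ended, every finite set is contained in a finite set with connected complement.

A {\em field} on $\Gamma$ is a family $f=(f_s)_{s\in S}$ of functions $f_s\colon\Gamma\to\C$. We regard $f_s(\gamma)$ as the value on the edge from $\gamma$ to $s\gamma$. We write $|f|\leq C$ if all values have modulus at most $C$. Two fields {\em agree on} a set $E$ if they have the same values on all edges starting in $E$, and $f$ is {\em supported in} $E$ if it agrees with $0$ on $\Gamma\sm E$.

We call $f$ a {\em gradient} if there is $u\colon\Gamma\to\C$ with $f_s(\gamma)=u(s\gamma)-u(\gamma)$ for all $s$ and $\gamma$. We call $f$ a {\em current} if it satisfies Kirchhoff's law
$$ \sum_{s\in S}f_s(s^{-1}\gamma)=\sum_{s\in S}f_s(\gamma) $$
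at every $\gamma$. A {\em relation loop} is a closed path which spells one of the defining relations. The unit currents around the relation loops span the space of finitely supported currents. Likewise, a field is a gradient exactly when its signed sum around every relation loop is zero. Thus both notions are defined by local linear equations, and both are preserved by pointwise limits.

Let $\kappa$ be the field with $\kappa_t=1$ and $\kappa_s=0$ for $s\neq t$. It is the gradient of $h$, and it is also a current. For a function $w$, we write $w\kappa$ for the field whose $t$-component is $w$ and whose other components vanish.

\begin{lem}\label{lem:cutoff}
Let $f$ be a gradient (respectively, a current) and let $D\subseteq\Gamma$ be finite. Then there is a gradient (respectively, a current) which agrees with $f$ on $D$ and is supported in $N_L(D)$.
\end{lem}

\begin{proof}
If $f$ is the gradient of $u$, take the gradient of $u\cdot 1_{N_1(D)}$.

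Suppose $f$ is a current. Choose a finite $D^+\supseteq D$ with connected complement. Keep the values of $f$ on the edges with an endpoint in $D^+$, and set all other values to zero. The failure of Kirchhoff's law is now a finitely supported function on $\Gamma\sm D^+$ with sum zero. We cancel it by sending flow along finitely many paths in $\Gamma\sm D^+$. This gives a finitely supported current which agrees with $f$ on $D$. Write it as a linear combination of relation loops, and discard the loops that have no vertex in $D$.
\end{proof}

Lemma~\ref{lem:cutoff} controls the support but not the size of the new field. For $\kappa$ we can instead control the size. This is the step that fails for $\Z$.

\begin{lem}\label{lem:closing}
For every finite $E\subseteq\Gamma$ there are a finitely supported gradient $a$ and a finitely supported current $b$, both agreeing with $\kappa$ on $E$, such that $|a|\leq 2$ and $|b|\leq 2$.
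\end{lem}

\begin{proof}
Let $g(\gamma)=\max\{0,M-|\gamma|\}$, where $M$ is so large that $|h|\leq g$ on $N_1(E)$. The function $\max\{-g,\min\{h,g\}\}$ is $1$-Lipschitz, finitely supported, and equal to $h$ on $N_1(E)$. Let $a$ be its gradient.

The edges labeled $t$ form pairwise disjoint directed lines. Let $\ell_1,\dots,\ell_k$ be those that meet $E$. We close them up one at a time. At step $i$, take a finite set $E'$ with connected complement which contains $E$ and the return paths chosen at earlier steps. Take a segment of $\ell_i$ which contains $\ell_i\cap E'$ and has both endpoints outside $E'$. Join its last point to its first point by a simple {\em return path} in $\Gamma\sm E'$.

Let $b$ be the sum of the unit currents around these $k$ closed paths. The return paths avoid $E$, so $b$ agrees with $\kappa$ on $E$. Each edge lies on at most one segment and at most one return path, so $|b|\leq 2$.
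\end{proof}

\subsection{Buffers}
Let $\T$ be the unit circle in $\C$. The next lemma passes from the field $\kappa$ on a ball to the field $v\kappa$ far away, for any $v\in\T$, while staying uniformly close to both a gradient and a current.

\begin{lem}\label{lem:buffer}
For every $r\geq 1$ and $\epsilon>0$ there is an integer $R\geq r$ with the following property. For each $v\in\T$ there are a function $U_v\colon\Gamma\to\T$, a gradient $a_v$ and a current $b_v$, all Borel in $v$, such that:
\begin{enumerate}
\item[\rm (i)] $U_v=1$ on $B(1_\Gamma,r)$;
\item[\rm (ii)] $U_v-v$, $a_v$ and $b_v$ are supported in $B(1_\Gamma,R)$;
\item[\rm (iii)] $U_v$ is $\epsilon$-Lipschitz;
\item[\rm (iv)] $|a_v-(U_v-v)\kappa|\leq\epsilon$ and $|b_v-(U_v-v)\kappa|\leq\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an integer $J\geq 8/\epsilon$. Let $E_0=\varnothing$ and $E_1=B(1_\Gamma,r)$. For $j=1,\dots,J$, let $a^j$ and $b^j$ be given by Lemma~\ref{lem:closing} for $E_j$, and choose a finite $E_{j+1}\supseteq N_1(E_j)$ in which both are supported. Take $R\geq r$ with $E_{J+1}\subseteq B(1_\Gamma,R)$.

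Write $v=e^{i\theta}$ with $-\pi<\theta\leq\pi$, and let $v_j=e^{ij\theta/J}$. The numbers $\lambda_j=v_{j-1}-v_j$ have modulus at most $4/J$. Define
$$ U_v=v+\sum_{j=1}^J\lambda_j1_{E_j},\qquad a_v=\sum_{j=1}^J\lambda_ja^j,\qquad b_v=\sum_{j=1}^J\lambda_jb^j. $$
Then $U_v=v_{j-1}$ on $E_j\sm E_{j-1}$ for $1\leq j\leq J$, and $U_v=v_J=v$ outside $E_J$. This gives (i) and (ii). Adjacent vertices lie in equal or consecutive shells, which gives (iii). Finally,
$$ a_v-(U_v-v)\kappa=\sum_{j=1}^J\lambda_j\,(a^j-1_{E_j}\kappa). $$
The field $a^j-1_{E_j}\kappa$ is bounded by $2$ and supported in $E_{j+1}\sm E_j$. These shells are pairwise disjoint, so the sum is bounded by $8/J\leq\epsilon$. The same argument applies to $b_v$.
\end{proof}

\subsection{Twisted fields and rounding}
Let $\chi(\gamma)=(-1)^{h(\gamma)}$.

\begin{defn}
Let $\Gamma\actson X$ be a free action. A {\em field on $X$} is a family $f=(f_s)_{s\in S}$ of functions $X\to\C$. For $x\in X$ define a field $f^x$ on $\Gamma$ by
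$$ f^x_s(\gamma)=\chi(\gamma)f_s(\gamma\cdot x). $$
We call $f$ a {\em twisted gradient} if every $f^x$ is a gradient, and a {\em twisted current} if every $f^x$ is a current.
\end{defn}

We have
\begin{equation}\label{eq:basepoint}
f^x_s(\alpha\beta)=\chi(\beta)f_s^{\beta\cdot x}(\alpha).
\end{equation}
So moving $x$ within its orbit changes $f^x$ only by a sign and an automorphism of the Cayley graph. It is therefore enough to check either condition for one $x$ in each orbit.

Toast structures were used to round flows by Marks and Unger \cite{MUcircle}; see also Bowen, Kun and Sabok \cite{BKS}. We need the following variant, in which $X'$ is as in Section~\ref{sec:markers}, for the number $L$ fixed above.

\begin{lem}\label{lem:round}
Let $f$ be a Borel twisted gradient (respectively, twisted current) on $X'$. Then there is a Borel twisted gradient (respectively, twisted current) $\hat f$ on $X'$, with values in $\Z[i]$, such that $|f-\hat f|\leq 3$.
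\end{lem}

\begin{proof}
Call a field {\em admissible} if it is of the same kind as $f$. Let $\sT$ be given by Lemma~\ref{lem:toast}. By Lemma~\ref{lem:cutoff}, for each $D\in\sT$ there is an admissible field $f_D$ which agrees with $f$ on $D$ and is supported in $N_L(D)$. These requirements form a finite linear system. Taking its solution of least Euclidean norm makes the choice Borel. Put
$$ g_D=f_D-\sum_{D'\text{ a child of }D}f_{D'}. $$

We claim that $f=\sum_{D\in\sT}g_D$, with at most two nonzero terms at each point. Fix $x\in X'$, and let $D_0$ be the smallest member of $\sT$ containing $x$. If $D\supsetneq D_0$, then $x$ lies in one child of $D$ and outside the $L$-neighborhoods of the other children. So $g_D(x)=f(x)-f(x)=0$. If $x\notin D$, then $g_D(x)=f_D(x)$, which vanishes unless $x\in N_L(D)\sm D$. By Lemma~\ref{lem:toast}(ii) there is at most one $D_1\in\sT$ with $x\in N_L(D_1)\sm D_1$, and it is a child of $D_0$. If there is no such $D_1$, then $g_{D_0}(x)=f(x)$. Otherwise $g_{D_0}(x)=f(x)-f_{D_1}(x)$ and $g_{D_1}(x)=f_{D_1}(x)$. This proves the claim.

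We now round each $g_D$. Choose a base point in $D$ to view $g_D$ as a finitely supported gradient or current on $\Gamma$, and treat its real and imaginary parts separately. The gradient of a real function $u$ is replaced by the gradient of $\lfloor u\rfloor$. For a current we use the integral flow theorem \cite{FF}: a real circulation on a finite directed graph can be turned into an integer circulation by replacing each value with its floor or its ceiling. In both cases every value moves by less than $1$, and zero values stay zero.

We obtain an admissible $\Z[i]$-valued field $\hat g_D$ with $|g_D-\hat g_D|\leq\sqrt2$, which vanishes wherever $g_D$ does. There are only finitely many such fields, so we may choose one in a Borel way. The sum $\hat f=\sum_D\hat g_D$ has at most two nonzero terms at each point. Hence it is admissible, and $|f-\hat f|\leq 2\sqrt2<3$.
\end{proof}

\section{A Local Problem with No Factor of I.I.D. Solution}\label{sec:problem}

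\subsection{The problem}
Let $K=17|S|$.

\begin{defn}\label{def:problem}
A solution of the problem $\Pi_\Gamma$ on a free action $\Gamma\actson X$ is a pair $(c,z)$ of $\Z[i]$-valued fields on $X$ such that:
\begin{enumerate}
\item[(P1)] $c$ is a twisted gradient and $z$ is a twisted current;
\item[(P2)] $|c-z|\leq 8$;
\item[(P3)] $|c_t(t\cdot x)-c_t(x)|\geq K$ for all $x\in X$;
\item[(P4)] $|c|\leq 2K$.
\end{enumerate}
\end{defn}

This is a local problem. The label of $x$ is $(c_s(x),z_s(x))_{s\in S}$, and it ranges over a finite set by (P2) and (P4). By \eqref{eq:basepoint}, condition (P1) says that for each $x$ the field $c^x$ sums to zero around the finitely many relation loops starting at $1_\Gamma$, and $z^x$ satisfies Kirchhoff's law at $1_\Gamma$. For $\Gamma=\Z^2$, writing $c_j$ and $z_j$ for the $e_j$-components, (P1) consists of the two equations
\begin{align*}
c_1(x)-c_1(e_2\cdot x)&=c_2(x)+c_2(e_1\cdot x),\\
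z_1(x)+z_1((-e_1)\cdot x)&=z_2((-e_2)\cdot x)-z_2(x).
\end{align*}

On a single orbit with a base point $x_0$, there is the solution
\begin{equation}\label{eq:basic}
c=z=w\kappa,\qquad w(\gamma\cdot x_0)=K\chi(\gamma).
\end{equation}

\subsection{The obstruction}
Recall that a {\em cocycle} for a unitary representation $\rho$ of $\Gamma$ is a map $b$ from $\Gamma$ to the representation space with $b(\alpha\beta)=b(\alpha)+\rho(\alpha)b(\beta)$. It is a {\em coboundary} if $b(\gamma)=\rho(\gamma)u-u$ for some vector $u$. We use two known facts.

\begin{fact}[Cheeger and Gromov \cite{CG}; see \cite{BV} for this formulation]\label{fact:cg}
If $\Gamma$ is infinite, finitely generated and amenable, then its first $L^2$-Betti number is zero. Equivalently, every cocycle for the regular representation on $\ell^2(\Gamma)$ is a pointwise limit of coboundaries.
\end{fact}

The conclusion passes to direct sums of copies of $\ell^2(\Gamma)$, by approximating in finitely many coordinates. It then passes to their subrepresentations, by orthogonal projection.

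\begin{fact}[see \cite{KL}]\label{fact:bernoulli}
The Koopman representation of a Bernoulli shift on the space $L^2_0$ of mean zero functions is contained in a direct sum of copies of $\ell^2(\Gamma)$.
\end{fact}

\begin{thm}\label{thm:nofiid}
If $\Gamma$ is amenable, then $\Pi_\Gamma\notin\FIID(\Gamma)$.
\end{thm}

\begin{proof}
Suppose $(c,z)$ is a measurable solution on the free part $(X,\mu)$ of the Bernoulli shift. We regard $c$ and $z$ as vectors in $L^2(X,\mu)^S$. Define a unitary representation on $L^2(X,\mu)$ by
$$ (\rho(\gamma)u)(x)=\chi(\gamma)u(\gamma^{-1}\cdot x). $$
The subspace $L^2_0$ is invariant. Twisting the regular representation by a character gives an equivalent representation. So by Facts~\ref{fact:cg} and \ref{fact:bernoulli}, every cocycle for $\rho$ with values in $L^2_0$ is a pointwise limit of coboundaries.

For $x\in X$, let $\varphi_x\colon\Gamma\to\C$ be the function with gradient $c^x$ and $\varphi_x(1_\Gamma)=0$. By \eqref{eq:basepoint},
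$$ \varphi_x(\alpha\beta)=\varphi_x(\beta)+\chi(\beta)\varphi_{\beta\cdot x}(\alpha). $$
This says that $b(\gamma)(x)=\varphi_x(\gamma^{-1})$ defines a cocycle for $\rho$. Note that $b(s^{-1})=c_s$. Let $c^0$ be the field with components $c^0_s=c_s-\int c_s\,d\mu$. Projecting $b$ to $L^2_0$, we see that $c^0$ is a limit in $L^2(X,\mu)^S$ of fields $\partial u$, where $u\in L^2_0$ and
$$ (\partial u)_s(x)=\chi(s)u(s\cdot x)-u(x). $$

By the invariance of $\mu$ and Kirchhoff's law for $z^x$ at $1_\Gamma$,
$$ \langle\partial u,z\rangle=\int u(x)\,\overline{\sum_{s\in S}\big(\chi(s)z_s(s^{-1}\cdot x)-z_s(x)\big)}\,d\mu(x)=0. $$
Hence $\langle c^0,z\rangle=0$, and so $\|c^0\|^2=\langle c^0,c\rangle=\langle c^0,c-z\rangle$. By (P2) it follows that $\|c^0\|\leq\|c-z\|\leq 8\sqrt{|S|}$. On the other hand, (P3) gives
$$ K\leq\Big(\int|c^0_t(t\cdot x)-c^0_t(x)|^2\,d\mu(x)\Big)^{1/2}\leq 2\|c^0\|\leq 16\sqrt{|S|}. $$
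This contradicts $K=17|S|$.
\end{proof}

\begin{rem}
For $\Gamma=\Z^2$ the two facts are not needed, and the proof applies to every free weakly mixing action. Indeed, $\rho$ then has no nonzero invariant vector in $L^2_0$. Given a cocycle $b$ with values in $L^2_0$, let $u_n$ be the average of $-b(\alpha)$ over $\alpha\in[-n,n]^2$. By commutativity, $\rho(\gamma)u_n-u_n$ is the average of $b(\gamma)-\rho(\alpha)b(\gamma)$. This tends to $b(\gamma)$ by the mean ergodic theorem.
\end{rem}

\section{Baire Measurable Solutions}\label{sec:baire}

In this section we prove the following theorem, which does not require amenability.

\begin{thm}\label{thm:baire}
$\Pi_\Gamma\in\BAIRE(\Gamma)$.
\end{thm}

Each marker can serve as the base point in \eqref{eq:basic}, but different markers may disagree about the sign. We surround each marker by a buffer in which its own phase is turned into the phase prescribed by its parent.

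Fix a free Borel action $\Gamma\actson X$ on a Polish space, and let $\delta=1/K$. Starting from $R_0=L$, define
$$ r_n=100R_{n-1},\qquad \epsilon_n=\frac{\delta}{2^nr_n}, $$
and let $R_n$, $U_{n,v}$, $a_{n,v}$ and $b_{n,v}$ be given by Lemma~\ref{lem:buffer} for $r_n$ and $\epsilon_n$. Take $Y_n$ and $X'$ from Section~\ref{sec:markers} for these distances.

\subsection{Phases and corrections}
We assign a {\em phase} $v(p)\in\T$ to every marker. If $p=(n,y)$ has parent $p'=(m,y')$ and $y=\gamma\cdot y'$, we require
\begin{equation}\label{eq:phase}
v(p)=\chi(\gamma)\,U_{m,v(p')}(\gamma).
\end{equation}
If $p$ is central, then by Lemma~\ref{lem:buffer}(i) the right side is $\chi(\gamma)$, whatever $v(p')$ may be. Every lineage contains a central marker by Lemma~\ref{lem:lineage}(ii). So \eqref{eq:phase} determines each phase in finitely many steps, and $p\mapsto v(p)$ is Borel.

For $n\geq 1$ we define a function $H_n$ and fields $C_n$, $Z_n$ on $X'$. If $(n,y)$ is a marker with phase $v$ and $|\gamma|\leq R_n$, let
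\begin{gather*}
H_n(\gamma\cdot y)=\chi(\gamma)\big(U_{n,v}(\gamma)-v\big),\\
C_n(\gamma\cdot y)=\chi(\gamma)\,a_{n,v}(\gamma),\qquad Z_n(\gamma\cdot y)=\chi(\gamma)\,b_{n,v}(\gamma).
\end{gather*}
Outside $N_{R_n}(Y_n)$ let all three be zero. Since $Y_n$ is $10R_n$-separated, these are well defined and Borel. On each orbit $C_n$ is a locally finite sum of twisted gradients, so it is a twisted gradient. Similarly $Z_n$ is a twisted current. By Lemma~\ref{lem:buffer}(iv),
\begin{equation}\label{eq:error}
|C_n-H_n\kappa|\leq\epsilon_n,\qquad |Z_n-H_n\kappa|\leq\epsilon_n.
\end{equation}
We also have, for all $x\in X'$ and $\alpha\in\Gamma$,
\begin{equation}\label{eq:lip}
|H_n(\alpha\cdot x)-\chi(\alpha)H_n(x)|\leq\epsilon_n|\alpha|.
\end{equation}
For $|\alpha|=1$ this follows from Lemma~\ref{lem:buffer}(ii) and (iii), and the general case follows by induction on $|\alpha|$.

\subsection{Passing to the limit}
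The series $\sum_nH_n$ need not converge. We normalize its partial sums by means of the markers. For a marker $p=(n,y)$, define a function $w^p$ on the orbit of $y$ by
\begin{equation}\label{eq:wp}
w^p(\alpha\cdot y)=\chi(\alpha)v(p)+\sum_{k=1}^nH_k(\alpha\cdot y).
\end{equation}

\begin{lem}\label{lem:limit}
There is a Borel function $w\colon X'\to\C$ such that, as $p$ runs through any lineage, $w^p$ converges to $w$ pointwise on the corresponding orbit. Moreover, for all $x\in X'$,
$$ 1-\delta\leq|w(x)|\leq 1+\delta\qquad\mbox{and}\qquad|w(t\cdot x)+w(x)|\leq\delta. $$
\end{lem}

\begin{proof}
Fix $x\in X'$. Let $p=(n,y)$ belong to the lineage of $(0,x)$, and let $p'=(m,y')$ be its parent. Write $x=\alpha\cdot y$ and $y=\gamma\cdot y'$. By the definition of the parent, $H_k(y)=0$ for $n<k<m$. By \eqref{eq:phase}, $H_m(y)=v(p)-\chi(\gamma)v(p')$. Therefore
\begin{align*}
w^{p'}(x)-w^p(x)&=\chi(\alpha)\big(\chi(\gamma)v(p')-v(p)\big)+\sum_{k=n+1}^mH_k(x)\\
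&=\sum_{k=n+1}^m\big(H_k(\alpha\cdot y)-\chi(\alpha)H_k(y)\big).
\end{align*}
By Lemma~\ref{lem:lineage}(i) we have $|\alpha|\leq 2R_n\leq r_k$ for all $k>n$. So \eqref{eq:lip} gives
$$ |w^{p'}(x)-w^p(x)|\leq\sum_{k=n+1}^m\delta\,2^{-k}. $$
Thus $w^p(x)$ converges along the lineage of $(0,x)$. Call the limit $w(x)$. It is within $\delta$ of the first term, which is $v(0,x)\in\T$. By Lemma~\ref{lem:lineage}(iii), every lineage in the orbit gives the same limit at $x$.

Finally, $\chi(t)=-1$. So for every marker $p=(n,y)$ in the orbit of $x$,
$$ |w^p(t\cdot x)+w^p(x)|\leq\sum_{k=1}^n|H_k(t\cdot x)+H_k(x)|\leq\sum_{k\geq1}\epsilon_k\leq\delta, $$
and this bound passes to the limit.
\end{proof}

\subsection{The construction of a solution}
Define Borel fields on $X'$ by
$$ c'=w\kappa+\sum_{k\geq 1}(C_k-H_k\kappa),\qquad z'=w\kappa+\sum_{k\geq 1}(Z_k-H_k\kappa). $$
By \eqref{eq:error} both series converge uniformly, and
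\begin{equation}\label{eq:close}
|c'-w\kappa|\leq\delta,\qquad|z'-w\kappa|\leq\delta.
\end{equation}

\begin{lem}\label{lem:closed}
The field $c'$ is a twisted gradient and $z'$ is a twisted current.
\end{lem}

\begin{proof}
Fix an orbit in $X'$, and let $p=(n,y)$ run through a lineage in it. By Lemma~\ref{lem:limit}, on this orbit $c'$ is the pointwise limit of the fields
$$ w^p\kappa+\sum_{k=1}^n(C_k-H_k\kappa)=\Big(w^p-\sum_{k=1}^nH_k\Big)\kappa+\sum_{k=1}^nC_k. $$
Let $f$ be the first term on the right. By \eqref{eq:wp} we have $f^y=v(p)\kappa$, which is both a gradient and a current on $\Gamma$. So the displayed field is a twisted gradient, and hence so is $c'$. Replacing $C_k$ with $Z_k$ shows that $z'$ is a twisted current.
\end{proof}

Apply Lemma~\ref{lem:round} to $Kc'$ and to $Kz'$. We obtain Borel $\Z[i]$-valued fields $c$ and $z$ on $X'$ which satisfy (P1). Since $K\delta=1$, \eqref{eq:close} gives
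$$ |c-Kw\kappa|\leq 4,\qquad|z-Kw\kappa|\leq 4. $$
This implies (P2). It also gives $|c|\leq K(1+\delta)+4=K+5\leq 2K$, which is (P4). By Lemma~\ref{lem:limit},
$$ |w(t\cdot x)-w(x)|\geq 2|w(x)|-\delta\geq 2-3\delta. $$
Hence $|c_t(t\cdot x)-c_t(x)|\geq 2K-3-8\geq K$, which is (P3).

So $(c,z)$ is a Borel solution on the invariant comeager Borel set $X'$. On each remaining orbit, choose a base point and use \eqref{eq:basic}. The resulting solution on $X$ is Baire measurable, since it is Borel off a meager set. Theorem~\ref{thm:baire} is proved.

\section{Finitely Presented Groups}\label{sec:groups}

We now drop the standing assumptions on $\Gamma$ and prove the theorems of the introduction.

\subsection{Subgroups and nonamenable groups}

\begin{lem}\label{lem:subgroup}
If $\Delta\leq\Gamma$ are countable groups and $\BAIRE(\Delta)\not\subseteq\FIID(\Delta)$, then $\BAIRE(\Gamma)\not\subseteq\FIID(\Gamma)$.
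\end{lem}

\begin{proof}
A local problem on $\Delta$ is also a local problem on $\Gamma$. Its solutions on a $\Gamma$-action are exactly its solutions on the restricted $\Delta$-action. Free actions restrict to free actions. The Bernoulli shift of $\Gamma$ restricts to the Bernoulli shift of $\Delta$ with base $[0,1]^I$, where $I$ is a set of coset representatives, and this base is isomorphic to $[0,1]$ as a measure space.
\end{proof}

The nonamenable case is known. It follows from the matching theorem of Marks and Unger \cite{MUbaire}, which states the following. Let $G$ be a locally finite bipartite Borel graph on a Polish space. Suppose that for some $\epsilon>0$, every finite subset $E$ of either side has at least $(1+\epsilon)|E|$ neighbors. Then $G$ has a Borel perfect matching on an invariant comeager Borel set.

\begin{lem}[Marks and Unger]\label{lem:nonamenable}
If $\Gamma$ is nonamenable, then $\BAIRE(\Gamma)\not\subseteq\FIID(\Gamma)$.
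\end{lem}

\begin{proof}
Choose a finite symmetric $F\subseteq\Gamma$ with $|FE|\geq 3|E|$ for all finite $E\subseteq\Gamma$. Consider the local problem of finding $f\colon X\to F$ such that every point has exactly two preimages under $x\mapsto f(x)\cdot x$. It has no measurable solution on an action preserving a probability measure, where the mean number of preimages is $1$.

Given a free Borel action, join $(x,0)$ to $(\gamma\cdot x,1)$ and $(\gamma\cdot x,2)$ for all $\gamma\in F$. This bipartite graph on $X\times\{0,1,2\}$ satisfies the hypothesis above with $\epsilon=\frac12$. Take a Borel perfect matching on an invariant comeager Borel set, and match the remaining components by Hall's theorem. This gives a Baire measurable solution.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main1} and \ref{thm:main2}]
By Lemma~\ref{lem:subgroup} we may assume in Theorem~\ref{thm:main2} that $\Gamma$ itself is finitely presented, maps onto $\Z$, and is not virtually cyclic. By Lemma~\ref{lem:nonamenable} we may assume that it is amenable. An infinite finitely generated group has one, two, or infinitely many ends. It is virtually cyclic in the second case and nonamenable in the third (see \cite{Stallings}). So $\Gamma$ is one-ended, and Theorems~\ref{thm:nofiid} and \ref{thm:baire} apply. This proves Theorem~\ref{thm:main2}. Theorem~\ref{thm:main1} is the case $\Gamma=\Z^n$.
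\end{proof}

\subsection{Virtually cyclic groups}
For $\Z$ the next lemma is due to Greb\'ik and Rozho\v{n} \cite{GRpaths}. We include the routine extension that we need.

\begin{lem}\label{lem:cyclic}
If $\Gamma$ is virtually cyclic, then $\BAIRE(\Gamma)=\BOREL(\Gamma)$.
\end{lem}

\begin{proof}
Let $\Pi=(\Lambda,W,\sA)\in\BAIRE(\Gamma)$. If $\Gamma$ is finite, we can select a solution on each orbit in a Borel way. So assume $\Gamma$ is infinite, and fix a quasi-isometry $q\colon\Gamma\to\Z$. Call two points {\em linked} if they lie in a common window $W\cdot x$. There is $C$ such that $q$ differs by at most $C$ on linked points of $\Gamma$. Choose a ball $F$ about $1_\Gamma$ such that $|q(\gamma)-q(y)|\leq C$ implies $\gamma\in Fy$. If $Y\subseteq\Gamma$ is a maximal $r$-separated set, for any $r$, then $q(Y)$ is unbounded in both directions. A chain of linked points in $\Gamma\sm FY$ cannot pass over a value in $q(Y)$. So the components of $\Gamma\sm FY$ under linking are finite.

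Let $f$ be a Baire measurable solution on the free part of the shift $2^\Gamma$, which is a dense $G_\delta$ subset of $2^\Gamma$. There are a nonempty cylinder set $V$ and a pattern $\sigma\in\Lambda^F$ such that $(f(\gamma\cdot x))_{\gamma\in F}=\sigma$ for comeagerly many $x\in V$. Choose $r$ so large that for every finite $r$-separated $Y\subseteq\Gamma$ the sets $Fy$, $y\in Y$, are disjoint, and the cylinders $y^{-1}\cdot V$, $y\in Y$, depend on disjoint sets of coordinates. A generic point of the intersection of these cylinders gives a solution on $\Gamma$ which shows the pattern $\sigma$ on $Fy$ for every $y\in Y$.

Now let $\Gamma\actson X$ be any free Borel action, and let $Y\subseteq X$ be a Borel maximal $r$-separated set \cite{KST}. Label each $F\cdot y$, $y\in Y$, by $\sigma$. By the previous paragraph, every window contained in $F\cdot Y$ is correctly labeled. Let $E$ be a component of $X\sm F\cdot Y$ under linking. It is finite, and the windows which meet it are contained in the union of $E$ and finitely many of the sets $F\cdot y$. Again by the previous paragraph, $E$ can be labeled so that all these windows are correct. Selecting such a labeling for each $E$ in a Borel way gives a Borel solution.
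\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Lemma~\ref{lem:cyclic} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate. Suppose that $\Gamma$ is not virtually cyclic. We show that (iv) fails. By Lemma~\ref{lem:nonamenable} we may assume that $\Gamma$ is amenable. A finitely generated amenable linear group is virtually solvable \cite{Tits}, so in either case $\Gamma$ is elementary amenable.

It is well known that an infinite finitely generated elementary amenable group has a finite index subgroup which maps onto $\Z$. To see this, use induction on its rank in Chou's hierarchy \cite{Chou}. Such a group is abelian, or is an extension of two groups of smaller rank. In the second case, apply the inductive hypothesis to the quotient if the quotient is infinite, and to the kernel otherwise.

A finite index subgroup of $\Gamma$ is again finitely presented and not virtually cyclic. So Theorem~\ref{thm:main2} applies.
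\end{proof}

We do not know whether the equivalence in Theorem~\ref{thm:main3} holds for all finitely generated groups. By Lemmas~\ref{lem:nonamenable} and \ref{lem:cyclic}, only one-ended amenable groups are in question. Our argument uses the homomorphism onto $\Z$ to produce the field $\kappa$, and it uses the finite presentation to make the gradient condition local. In particular, it does not apply to the lamplighter group $(\Z/2\Z)\wr\Z$.

\end{document}
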